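# Cooling rates and suppressed phonon emission of trapped fermions immersed in a reservoir gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cooling of harmonically trapped atoms by emission of excitations into a Bose–Einstein condensate. For one atom, we reduce the total decay rate at any trap anisotropy to a single integral and find its exact pancake limit. For $N$ spin-polarised fermions in a cigar-shaped trap, we retain the coherences that the quantum Boltzmann master equation discards. If the atoms move more slowly than sound, we prove that every configuration with $E$ excitation quanta, $C\ln^2N\le E\le N/2$, needs a time at least of order $N^2/(E\ln^5N)$ to lose half its energy. In the same units the Boltzmann equation gives a time at most of order $E$. We also bound the error of the bosonised dynamics at any Fermi velocity, and treat finite temperature and, in a heavy-atom limit, reservoir-induced level shifts.

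## I. Introduction

A trapped atom immersed in a Bose–Einstein condensate (BEC) can lose motional energy by emitting a Bogoliubov excitation [1]. This process underlies proposals for cooling in optical lattices [2], and it has been observed as decay from excited bands [3,4].

Lena and Daley [5] extended the theory to anisotropic traps. They summed the single-atom rates numerically over radial states, and simulated eight fermions with the quantum Boltzmann master equation (QBME) [6]. Closed equations for populations are the usual tool for sympathetic cooling of fermions [7–9]. They omit coherences between configurations of equal energy, of which a harmonic trap has many.

Such coherences are known to matter. In the Lamb–Dicke limit, only the centre of mass of a harmonically trapped ideal gas is cooled at leading order [10]. The work closest to ours is that of Marquardt and Golubev [11], who bosonised trapped fermions coupled to a bath at large $N$. They found that a uniform force damps one mode, while a more general coupling damps all of them. Related Lindblad models have recently been solved in conformal field theory [12]. These limits leave open how fast a finite gas cools when the bosonic modes are almost undamped, because the corrections dropped by bosonisation can then dominate.

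Our main result addresses this problem at finite $N$, using the exact matrix elements and Bogoliubov dispersion. For subsonic motion, the QBME underestimates the cooling time by a factor at least of order $N^2/(E^2\ln^5N)$. This differs from the Landau suppression of scattering for free atoms [13]: a trapped atom emits at any velocity, and the suppression found here comes from interference between transitions.

Sec. II gives the model. In Sec. III we evaluate the single-atom rate for every anisotropy. In Sec. IV we bound the error of bosonisation and include a finite reservoir temperature. Sec. V contains the bound on the cooling time, and Sec. VI a summary. The supporting estimates are derived in the appendices.

## II. Model

We use the model of Refs. [1,5]. Trapped atoms of mass $m_a$ interact with a uniform BEC of density $\rho_0$, atomic mass $m_b$, sound speed $u$ and chemical potential $\mu_b=m_bu^2$. The excitations $d_{\mathbf k}$ have energy $\epsilon_k=[(\hbar uk)^2+(\hbar^2k^2/2m_b)^2]^{1/2}$ and structure factor $S(k)=\hbar^2k^2/(2m_b\epsilon_k)$. The coupling is

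$$
H_{int}=g_{ab}\sqrt{\frac{\rho_0}{V}}\sum_{i,\mathbf k}\sqrt{S(k)}\left(d_{\mathbf k}e^{i\mathbf k\cdot\mathbf r_i}+\text{h.c.}\right).\tag{1}
$$

The golden-rule rate of a transition of frequency $\Omega$ is the angular average of $|\langle f|e^{-i\mathbf k\cdot\mathbf r}|i\rangle|^2$ at $\epsilon_k=\hbar\Omega$, multiplied by

$$
\kappa(\Omega)=\frac{2\pi g_{ab}^2\rho_0}{\hbar}\int\frac{d^3k}{(2\pi)^3}S(k)\,\delta(\hbar\Omega-\epsilon_k)=\frac{g_{ab}^2\rho_0k^3}{2\pi\hbar\sqrt{\mu_b^2+\hbar^2\Omega^2}}.\tag{2}
$$

For the many-body problem we take $N$ fermions in a trap of frequency $\omega$ along $x$, with the transverse motion frozen in its ground state. Let $\ell=\sqrt{\hbar/m_a\omega}$, and let $c_m$ annihilate an atom in level $m\ge0$. Level $n$ has amplitude $x_n=\ell\sqrt{2n}$ and Mach number $M_n=\omega x_n/u$.

A *configuration* is a Slater determinant of trap levels. The operator $\hat E$ counts the energy above the Fermi sea $|F\rangle$ in units of $\hbar\omega$, and $\mathcal H_E$ is the space with $\hat E\le E$. The transverse frequencies are assumed to exceed $(N+E)\omega$.

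Emission of $\nu$ quanta with axial wave number $q$ is described by

$$
L_\nu(q)=\sum_mA^\nu_m(q)\,c_m^\dagger c_{m+\nu},\qquad A_m^\nu(q)=\langle m|e^{-iqx}|m+\nu\rangle.\tag{3}
$$

The Born–Markov and secular approximations give the weak-coupling master equation [14]

$$
\dot\rho=-i[\omega\hat E+H',\rho]+\sum_{\nu\ge1}\kappa_\nu\int dP_\nu(q)\Big\{(1+\bar n_\nu)\mathcal D[L_\nu]+\bar n_\nu\mathcal D[L_\nu^\dagger]\Big\}\rho.\tag{4}
$$

Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, $\kappa_\nu=\kappa(\nu\omega)$ and $\bar n_\nu=(e^{\beta\hbar\nu\omega}-1)^{-1}$. The measure $dP_\nu$ is the angular average at the resonant wave number $k_\nu$, weighted by the squared transverse form factor. Its total weight is at most one, and

$$
|q|\le k_\nu\le\frac{\nu\omega}{u},\qquad \kappa_\nu\le\nu^3\kappa_*,\qquad\kappa_*=\frac{g_{ab}^2\rho_0\omega^3}{2\pi\hbar\mu_bu^3}.\tag{5}
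$$

The operator $H'$, in frequency units, contains the reservoir-induced level shifts and commutes with $\hat E$. Ref. [5] omits these shifts. We keep $H'$ in our bounds so that its effect can be assessed.

The QBME follows from Eq. (4) by deleting the off-diagonal elements between configurations. At zero temperature, an atom then moves from level $m+\nu$ to an empty level $m$ at the rate

$$
\Gamma_{m+\nu\to m}=\kappa_\nu\int dP_\nu\,|A_m^\nu|^2.\tag{6}
$$

The secular approximation does not justify this deletion for configurations of equal energy.

## III. Single atom cooling at arbitrary anisotropy

Consider one atom in the state $|0,0,1\rangle$ of a trap with frequencies $(\omega_r,\omega_r,\omega_z)$. As in Ref. [5], we take $S=1$ and $\epsilon_k=\hbar^2k^2/2m_b$ in this section. Define $w=\omega_z/\omega_r$, $r=m_b/m_a$, $\ell_z=\sqrt{\hbar/m_a\omega_z}$ and $\Gamma_0=\sqrt2\,g_{ab}^2\rho_0m_b/(\pi\hbar^3\ell_z)$.

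**Result 1.** *For every $w>0$ the total decay rate is*

$$
\Gamma(w)=\Gamma_0\int_0^{\sqrt r}d\xi\,\xi^2e^{-\xi^2}F\big(w(r-\xi^2)\big),\qquad F(Y)=\sum_{0\le s\le Y/r}\frac{(Y-rs)^s}{s!}e^{-(Y-rs)}.\tag{7}
$$

*It never exceeds the one-dimensional rate $\Gamma_{1D}=\Gamma_0\int_0^{\sqrt r}\xi^2e^{-\xi^2}d\xi$ of Ref. [1]. For $w\to\infty$,*

$$
\Gamma(w)=\frac{m_a}{m_a+m_b}\,\Gamma_{1D}+\frac{\Gamma_0\,r^{5/2}e^{-r}}{4(1+r)^2\,w}+O(\Gamma_0w^{-2}).\tag{8}
$$

To derive this, put $\xi=k_z\ell_z/\sqrt2$. The squared axial matrix element is $\xi^2e^{-\xi^2}$. The final states with $s$ radial quanta have total weight $e^{-y}y^s/s!$, where $y=\hbar k_\perp^2/(2m_a\omega_r)$. Energy conservation gives $y=w(r-\xi^2)-rs\ge0$. In this regime $\kappa=g_{ab}^2\rho_0m_bk/(\pi\hbar^3)$, and the angular average is $k^{-1}\int_0^kdk_z$. The factors of $k$ cancel, and summing over $s$ gives Eq. (7).

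Set $F=0$ for $Y<0$. Differentiating term by term and then integrating gives

$$
F'(Y)=-F(Y)+F(Y-r),\qquad F(Y)+\int_{Y-r}^YF=1.\tag{9}
$$

These are the equations for the availability of a counter with dead time $r$, familiar from renewal theory [15]. Since $F\ge0$, they imply $F\le1$, and hence $\Gamma\le\Gamma_{1D}$.

The Laplace transform of $F$ is

$$
\frac1{p+1-e^{-rp}}=\frac1{(1+r)p}+\frac{r^2}{2(1+r)^2}+O(p).
$$

The only pole with $\operatorname{Re}p\ge0$ is $p=0$, because such a pole requires $|p+1|\le1$. For a retarded linear equation with this root structure, each solution approaches a constant exponentially [16]. Thus $G=F-(1+r)^{-1}$ decays exponentially, and $\int_0^\infty G=r^2/[2(1+r)^2]$.

Changing variables in Eq. (7) gives

$$
\Gamma-\frac{\Gamma_{1D}}{1+r}=\frac{\Gamma_0}{2w}\int_0^{wr}dY\,\phi(r-Y/w)\,G(Y),\qquad\phi(y)=\sqrt y\,e^{-y}.
$$

Since $|\phi(r-Y/w)-\phi(r)|=O(Y/w)$, Eq. (8) follows.

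This proves the $\sqrt{\omega_z}$ scaling observed numerically in Ref. [5] and fixes its prefactor. The endpoint $w=\infty$ is the Born rate of a mixed-dimensional collision, for which cross sections are given in Ref. [17].

### A. Experimental parameters

For $^{171}$Yb in $^{87}$Rb, removing the radial confinement multiplies the one-dimensional rate by $171/258\simeq0.66$. Since $\Gamma_{1D}\ge\Gamma_0e^{-r}r^{3/2}/3$, the ratio of the second term of Eq. (8) to the first is at most $3r/[4(1+r)w]$. This is below $10^{-3}$ at the value $w=300$ considered in Ref. [5].

## IV. Cooling of fermions in a cigar-shaped trap

We now return to Eq. (4). Except in Sec. IV C, the reservoir is at zero temperature and the initial state lies in $\mathcal H_E$, with $1\le E\le N/2$. This space is invariant, and all norms refer to it. Only $\nu\le E$ contributes, and only levels in the *window* from $N-E$ to $N+E$ take part in transitions.

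### A. Bounds on the transition coefficients

Let $\eta=q\ell/\sqrt2$. Appendix A establishes the exact relations

$$
A^\nu_{m+1}-A^\nu_m=\frac{-i\eta\,(A_m^{\nu+1}+A_{m+1}^{\nu-1})}{\sqrt{m+1}+\sqrt{m+\nu+1}},\tag{10}
$$

$$
|A_m^\nu|\le\exp\left(-s\nu+|q|\,x_{m+\nu}\sinh s\right)\qquad(s\ge0).\tag{11}
$$

Let $\lambda_\nu(q)$ be the largest value of $|A_{m+1}^\nu-A_m^\nu|$ with all levels in the window, and put $\Lambda_\nu=\kappa_\nu\int dP_\nu\lambda_\nu^2$. Since $|A|\le1$, Eq. (10) gives $\lambda_\nu\le|\eta|/\sqrt{N-E+1}$.

Stronger bounds hold if $M_{N+E}\le M_0<1$. Choose $\cosh s=1/M_0$ and define $\sigma=s-\tanh s>0$. In the window, $|q|x_n\le\nu M_0$ and $|\eta|\le\nu M_0/(2\sqrt{N+E})$. By Eq. (11), the two amplitudes on the right of Eq. (10) then have moduli summing to at most $2e^{-\sigma\nu}/M_0$. Using $N^2-E^2\ge3N^2/4$, we obtain

$$
|A_m^\nu|\le e^{-\sigma\nu},\qquad\lambda_\nu\le\frac{\nu e^{-\sigma\nu}}{\sqrt3\,N},\qquad\Lambda_\nu\le\frac{\kappa_*\nu^5e^{-2\sigma\nu}}{3N^2}.\tag{12}
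$$

### B. Collective modes

Define $B_\nu=\sum_mc_m^\dagger c_{m+\nu}$ and $b_\nu=B_\nu/\sqrt\nu$. We use the standard bosonisation identities [18]. For energies up to $N$, the $b_\nu$ act as independent bosonic annihilation operators with vacuum $|F\rangle$, and

$$
\hat E=\sum_\nu B_\nu^\dagger B_\nu.\tag{13}
$$

In particular, $\|B_\nu\|\le\sqrt E$. We decompose

$$
L_\nu=\bar A_\nu B_\nu+X_\nu,\qquad H'=\text{const}+\sum_\nu\delta_\nu b_\nu^\dagger b_\nu+R,\tag{14}
$$

where $\bar A_\nu=A^\nu_{N-\nu}$ and the real shifts $\delta_\nu$ may be chosen freely. Appendix B shows that

$$
\|X_\nu\|\le\sqrt{2\nu}\,E\lambda_\nu.\tag{15}
$$

Dropping $X_\nu$ and $R$ leaves independent damped oscillators, as in Ref. [11], with dissipator $\sum_\nu\gamma_\nu\mathcal D[b_\nu]$ and rates $\gamma_\nu=\nu\Gamma_{N\to N-\nu}$. Let $\rho_B(t)$ be this solution, and let $\gamma_{\min}=\min_{\nu\le E}\gamma_\nu$.

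**Result 2.** *If $\rho(0)=\rho_B(0)$ commutes with $\hat E$, then at all times*

$$
\|\rho(t)-\rho_B(t)\|_1\le\Delta\,\min\Big\{t,\frac{1+\ln E}{\gamma_{\min}}\Big\},\tag{16}
$$

$$
\Delta=2\|R\|+\sum_{\nu\le E}\Big(6E^{3/2}\sqrt{\gamma_\nu\Lambda_\nu}+4\nu E^2\Lambda_\nu\Big).
$$

Indeed, the trace-norm difference between $\mathcal D[L_\nu]$ and $\mathcal D[\bar A_\nu B_\nu]$ is at most $2\|X_\nu\|(2|\bar A_\nu|\sqrt E+\|X_\nu\|)$. Eq. (15) and the Cauchy–Schwarz inequality therefore bound the difference of the generators, $\mathcal L-\mathcal L_B$, by $\Delta$. This difference annihilates $|F\rangle\langle F|$, and the weight of $\rho_B(s)$ outside the ground state is at most $\min\{1,Ee^{-\gamma_{\min}s}\}$. Eq. (16) now follows from

$$
\rho(t)-\rho_B(t)=\int_0^tds\,e^{(t-s)\mathcal L}(\mathcal L-\mathcal L_B)\rho_B(s),
$$

since $e^{t\mathcal L}$ contracts the trace norm.

For a configuration, let $h_\nu$ be the number of occupied levels that lie $\nu$ steps above an empty level. Equivalently, $h_\nu$ counts the hooks of length $\nu$ in its Young diagram. Then $\langle B_\nu^\dagger B_\nu\rangle=h_\nu$, so the bosonised energy is

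$$
\langle\hat E\rangle_B(t)=\sum_\nu h_\nu e^{-\gamma_\nu t}.\tag{17}
$$

Consider now the *fixed-Mach limit*, $N\to\infty$ at fixed $M=M_N$. It is reached either by weakening the trap, $\omega\propto1/N$, or by increasing the mass, $m_a\propto N$, at fixed $g_{ab}$. The Bessel limit of the Laguerre polynomials [19] gives

$$
A_m^\nu\to(-i)^\nu J_\nu\big(qx_N\sqrt{m/N}\big),\tag{18}
$$

uniformly for bounded $qx_N$ and $N/2\le m\le3N/2$. For fixed $E$, each $\gamma_\nu/\kappa_*$ has a positive limit and $\Lambda_\nu=O(\kappa_*/N^2)$. With $H'=0$, Eq. (17) therefore has error $O(1/N)$, uniformly in time.

In the weak-trap case the rates become

$$
\gamma_\nu=\kappa_*\nu^4\int_0^1dc\,J_\nu^2(\nu Mc).\tag{19}
$$

They are bounded away from zero if and only if $M\ge1$. For $M<1$, Eq. (12) makes them exponentially small in $\nu$. For $M\ge1$, the bound $|J_\nu'|\le1$ shows that the integral is at least $J_\nu(\nu)^3/(3\nu M)$. As $J_\nu(\nu)$ is positive and of order $\nu^{-1/3}$ [20], the rates then grow at least as $\nu^2$.

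The QBME already fails with two quanta. If the highest atom is lifted by two levels, Eq. (17) gives $e^{-\gamma_1t}+e^{-\gamma_2t}$. At small $M$ we have $\gamma_1\simeq\kappa_*M^2/12$ and $\gamma_2\simeq4\kappa_*M^4/5$. The late decay is thus governed by $\gamma_2$, whereas the slowest QBME rate is $\gamma_1$.

### C. Finite temperature reservoir

Since $(1+\bar n_\nu)e^{-\beta\hbar\nu\omega}=\bar n_\nu$, the generator in Eq. (4) annihilates $e^{-\beta\hbar\omega\hat E}$ for every $N$. The structure factor cancels from this balance. It therefore does not produce the departure from the Boltzmann distribution suggested in the preprint of Ref. [5].

Take the fixed-Mach limit with $H'=0$ and with $\beta\hbar\omega$ and $\kappa_*t$ fixed. For a fixed initial configuration, specified relative to the Fermi level, $\rho(t)$ converges in trace norm to the state of thermally damped oscillators. The energy of the limiting state is

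$$
\langle\hat E\rangle_B(t)=\sum_\nu\Big[h_\nu e^{-\gamma_\nu t}+\nu\bar n_\nu\big(1-e^{-\gamma_\nu t}\big)\Big].\tag{20}
$$

To prove convergence, expand the solution in sequences of quantum jumps. On each energy shell the jump operators converge by Eq. (18). The absorption terms in the no-jump generator are dominated by the summable sequence $10\kappa_*\nu^4\bar n_\nu(E+\nu)$, by Eq. (B2). Hence each term of the expansion converges.

These terms are positive, and their traces sum to at most one. The limiting traces sum to exactly one, because the independent oscillators make a finite mean number of jumps in finite time. A finite set of terms therefore carries all but an arbitrarily small weight for large $N$, which proves the claim.

## V. Suppressed cooling of subsonic fermions

For subsonic motion, the guaranteed error $\Delta t$ in Eq. (16) is of order $\kappa_*tE^{3/2}/N$ when $R=0$. To reach longer times, and larger energies, we bound the emitted energy $W(t)=\langle\hat E\rangle_0-\langle\hat E\rangle_t$ directly.

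**Result 3.** *Let the reservoir be at zero temperature, with $1\le E\le N/2$ and $M_{N+E}\le M_0<1$. For every mixture of configurations with at most $E$ quanta, and all $t\ge0$,*

$$
W(t)\le C\sqrt E\,\ln N+\Big(C\kappa_*\frac{E^2\ln^5N}{N^2}+2E\|R\|\Big)t.\tag{21}
$$

*The constant $C$ depends only on $M_0$.*

The idea is that only the lowest modes emit efficiently, that they initially hold little energy, and that they are refilled slowly. Let $\nu_0=\lceil(2/\sigma)\ln N\rceil$ and define

$$
Q=\sum_{j\le\nu_0}B_j^\dagger B_j,\qquad Z_\nu=[Q,L_\nu]+\nu\,\mathbf 1_{\nu\le\nu_0}L_\nu.
$$

We have $0\le Q\le E$. The operators $Z_\nu$ would vanish if bosonisation were exact, and Appendix B shows that

$$
\|Z_\nu\|\le13\,\nu_0^{5/2}\sqrt\nu\,E\lambda_\nu.\tag{22}
$$

Eq. (4) gives

$$
\dot W=\sum_\nu\nu\kappa_\nu\!\int\! dP_\nu\,\langle L_\nu^\dagger L_\nu\rangle,\qquad
\frac{d\langle Q\rangle}{dt}=\sum_\nu\kappa_\nu\!\int\! dP_\nu\operatorname{Re}\langle L_\nu^\dagger[Q,L_\nu]\rangle+i\langle[R,Q]\rangle.
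$$

Adding the two equations cancels the direct emission from the low modes:

$$
\dot W+\frac{d\langle Q\rangle}{dt}=\sum_{\nu>\nu_0}\nu\kappa_\nu\!\int\! dP_\nu\langle L_\nu^\dagger L_\nu\rangle+\sum_\nu\kappa_\nu\!\int\! dP_\nu\operatorname{Re}\langle L_\nu^\dagger Z_\nu\rangle+i\langle[R,Q]\rangle.\tag{23}
$$

We estimate the three terms in turn. By Eqs. (12) and (B2), the first is at most

$$
10E\kappa_*\sum_{\nu>\nu_0}\nu^5e^{-2\sigma\nu}\le\frac{10E\kappa_*}{N^2}\sum_\nu\nu^5e^{-\sigma\nu}.
$$

For the second we use

$$
\operatorname{Re}\langle L_\nu^\dagger Z_\nu\rangle\le\frac\nu2\langle L_\nu^\dagger L_\nu\rangle+\frac{\|Z_\nu\|^2}{2\nu},
$$

which bounds it by $\frac12\dot W+\frac{169}2\nu_0^5E^2\sum_\nu\Lambda_\nu$. Eq. (12) gives $\sum_\nu\Lambda_\nu=O(\kappa_*/N^2)$. The third term is at most $E\|R\|$, since $\|Q-E/2\|\le E/2$.

Moving $\frac12\dot W$ to the left and integrating, we find for any initial state in $\mathcal H_E$

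$$
W(t)\le2\langle Q\rangle_0+\Big(C\kappa_*\frac{E^2\ln^5N}{N^2}+2E\|R\|\Big)t.\tag{24}
$$

For a configuration, $\langle Q\rangle_0=\sum_{j\le\nu_0}h_j\le\nu_0\sqrt{5E}$ by Appendix B. This proves Eq. (21).

Now take $H'=0$, as in Ref. [5], and any configuration with exactly $E\ge16C^2\ln^2N$ quanta. The first term of Eq. (21) is then at most $E/4$. The time needed to emit half the energy therefore satisfies

$$
t_{1/2}\ge\frac{N^2}{4C\kappa_*E\ln^5N}.\tag{25}
$$

In the QBME, every excited configuration allows a one-level jump within the window. Let $\Gamma_{\min}$ be the smallest rate of such a jump. At most $E$ jumps are needed to reach $|F\rangle$, so the mean time to do so is at most $E/\Gamma_{\min}$. Markov's inequality gives $t^{\rm QBME}_{1/2}\le2E/\Gamma_{\min}$. In the fixed-Mach limit, Eq. (18) bounds $\Gamma_{\min}/\kappa_*$ below by a positive constant. Hence, for large $N$,

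$$
\frac{t_{1/2}}{t_{1/2}^{\rm QBME}}\ge c\,\frac{N^2}{E^2\ln^5N},\qquad c>0.\tag{26}
$$

The coefficient of $t$ in Eq. (24) cannot be improved except for the logarithm. To see this, take $|\psi\rangle=b_E^\dagger|F\rangle$ with $\nu_0<E\ll N$, for which $\langle Q\rangle_0=0$. Eqs. (B4), (10) and (18) give

$$
\|L_1\psi\|^2=\frac1E\sum_{m=N-E+1}^{N-1}|A^1_{m+E-1}-A^1_{m-1}|^2=\frac{E^2}{4N^2}\Big\{\big[qx_NJ_1'(qx_N)\big]^2+o(1)\Big\}.
$$

The initial emitted power is thus at least of order $\kappa_*E^2/N^2$. Bosonisation would instead predict a power exponentially small in $E$.

Finally, the failure of the QBME can survive the level shifts. In the heavy-atom limit with a momentum cutoff, Appendix C gives $\|R\|=O(\kappa_*E^2/N)$. Result 2 then retains its $O(1/N)$ accuracy at fixed $E$. Result 3 gives a half-life at least of order $N/(\kappa_*E^2)$ for $\ln^2N\ll E\ll N^{1/3}$, which still exceeds the QBME value by a diverging factor.

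## VI. Summary and outlook

We obtained the single-atom decay rate for all anisotropies, and controlled the axial cooling of $N$ fermions with their coherences included. The subsonic condition is that the energies involved stay below $m_au^2/2$. In this regime, a configuration with many quanta stores most of its energy in modes that barely emit, and population equations miss the resulting slow relaxation.

The results concern the weak-coupling master equation in a harmonic trap. We have not bounded $R$ in the weak-trap limit at fixed mass, where the level shifts may be large. We have not treated the preceding interband decay of many fermions, or proved an upper bound on the half-life that matches Eq. (25). Our constants are not optimised, and do not give quantitative predictions for eight atoms.

Eq. (21) also identifies what efficient cooling requires within this model: supersonic motion, or a Hamiltonian $R$ that mixes the collective modes. It would be useful to determine the trap anharmonicity that makes this mixing most effective.

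## Appendix A: Matrix elements

Write $D=e^{-iqx}=e^{-i\eta(a+a^\dagger)}$. The identities $[a,D]=-i\eta D$ and $[a^\dagger,D]=i\eta D$ give

$$
\sqrt{m+1}\,D_{m+1,n+1}-\sqrt{n+1}\,D_{m,n}=-i\eta D_{m,n+1},
$$

$$
\sqrt{m+1}\,D_{m,n}-\sqrt{n+1}\,D_{m+1,n+1}=i\eta D_{m+1,n}.
$$

Subtracting them with $n=m+\nu$ proves Eq. (10).

Eq. (11) is a quantum counterpart of Kapteyn's inequality for Bessel functions [20]. Conjugating $D$ with $e^{sa^\dagger a}$ gives

$$
e^{s\nu}D_{n,m}=\langle n|e^{U+Y}|m\rangle,\qquad U=-i\eta\cosh s\,(a^\dagger+a),\qquad Y=-i\eta\sinh s\,(a^\dagger-a).
$$

Here $U$ is anti-Hermitian, $Y$ is Hermitian, and $e^{U+Y}=e^Ye^Ue^{-\eta^2\cosh s\sinh s}$. Normal ordering gives

$$
\|e^Y|n\rangle\|^2=e^{2\eta^2\sinh^2s}\sum_j\binom nj\frac{(4\eta^2\sinh^2s)^j}{j!}\le e^{2\eta^2\sinh^2s+4|\eta|\sqrt n\sinh s},
$$

where we used $\binom nj\le n^j/j!$. Since $\sinh s\le\cosh s$, it follows that $e^{s\nu}|D_{n,m}|\le e^{2|\eta|\sqrt n\sinh s}$. The matrix $D$ is symmetric and $2|\eta|\sqrt n=|q|x_n$, so this is Eq. (11).

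## Appendix B: Many-body estimates

Assign to each occupied level $m\ge N$ (a particle) or empty level $m<N$ (a hole) the distance $d=|m-N+\frac12|$. These distances sum to the energy $E$ of the configuration. There are equally many particles and holes, and at most $2\sqrt E$ of them in total.

A lowering move of length $\nu$ has $m$ empty and $m+\nu$ occupied. A raising move has the reverse. We claim that

$$
\sum_{\rm lowering}|m+\nu-N|\le E,\qquad\sum_{\rm raising}|m+\nu-N|\le2\nu E+\frac{\nu^2}2.\tag{B1}
$$

For a lowering move, use the particle at $m+\nu$ if $m+\nu\ge N$, and otherwise the hole at $m$. Its distance is at least $|m+\nu-N|$, and none is used twice.

For a raising move, use the hole at $m+\nu$ if $m+\nu<N$, or the particle at $m$ if $m\ge N$. In either case $|m+\nu-N|\le2\nu d$. The remaining moves have $N-\nu\le m<N$ and contribute at most $\nu^2/2$. This proves Eq. (B1).

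The first sum runs over $h_\nu$ distinct integers, so $(h_\nu^2-1)/4\le E$ and $h_\nu\le\sqrt{5E}$ for $E\ge1$. The number of raising moves exceeds $h_\nu$ by the number of atoms in levels below $\nu$, which is at most $\nu$.

The squared norm of a matrix is at most the product of its largest absolute row sum and its largest absolute column sum. For any $E$ and $p\ge1$, we therefore have on $\mathcal H_E$

$$
\Big\|\sum_mf_mc_m^\dagger c_{m+p}\Big\|\le\sqrt{10pE}\,\max|f_m|,\tag{B2}
$$

where the maximum is over moves that can occur. The coefficients of $X_\nu$ are bounded by $\lambda_\nu|m+\nu-N|$. The same norm bound, with the raising sum in Eq. (B1) evaluated at energy at most $E-\nu$, proves Eq. (15).

For Eq. (22) we may take $j,\nu\le E$. Suppressing the superscript $\nu$ and setting $A_m=0$ for $m<0$, we have

$$
[B_j,L_\nu]=\sum_m(A_{m+j}-A_m)\,c_m^\dagger c_{m+j+\nu},\tag{B3}
$$

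$$
[L_\nu,B_j^\dagger]=\sum_m(A_{m+j-\nu}-A_{m-\nu})\,c^\dagger_{m+j-\nu}c_m.\tag{B4}
$$

The first operator is needed on $\mathcal H_E$, where its active coefficients are at most $j\lambda_\nu$. The second is needed as a map from $\mathcal H_{E-j}$ to $\mathcal H_{E-\nu}$. For $j\ne\nu$, level $m$ is occupied initially and empty finally. Hence $m+j\le N+E$ and $m-\nu\ge N-E$, and the same coefficient bound applies.

For $j=\nu$, Eq. (B4) is diagonal. Its Fermi-sea value $\sum_{m=N-\nu}^{N-1}A_m$ differs from $\nu\bar A_\nu$ by at most $\nu^2\lambda_\nu/2$. The particles and holes add at most $2\sqrt E\,\nu\lambda_\nu$. Together with Eq. (B2) and its adjoint, this gives

$$
\|[B_j,L_\nu]\|,\quad\|[L_\nu,B_j^\dagger]-\delta_{j\nu}\,\nu\bar A_\nu\|\ \le\ 4j\lambda_\nu\sqrt{(j+\nu)E}.
$$

Insert these bounds into

$$
[Q,L_\nu]=\sum_{j\le\nu_0}\Big(B_j^\dagger[B_j,L_\nu]-[L_\nu,B_j^\dagger]B_j\Big).
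$$

For $\nu\le\nu_0$, the term $-\nu\bar A_\nu B_\nu$ combines with $\nu L_\nu$ to leave $\nu X_\nu$. Thus

$$
\|Z_\nu\|\le8E\lambda_\nu\sum_{j\le\nu_0}j\sqrt{j+\nu}+\nu_0\sqrt{2\nu}\,E\lambda_\nu\le9\sqrt2\,\nu_0^{5/2}\sqrt\nu\,E\lambda_\nu,
$$

which proves Eq. (22).

## Appendix C: Level shifts in the heavy-atom limit

With frozen transverse motion, the second-order shifts have the form [14]

$$
H'=\sum_{\nu\in\mathbb Z}\int dq\,s_\nu(q)\,L_\nu^\dagger L_\nu,\qquad L_{-\nu}=L_\nu^\dagger,
$$

where the real functions $s_\nu$ are principal-value integrals over the reservoir spectrum. We assume that $s_\nu$ vanishes for $|q|>q_c$, and that $\int|s_\nu|\,dq=O(\kappa_*)$ uniformly in $\nu$ and $N$. This describes an interaction with a smooth momentum cutoff.

Take $m_a\propto N$ at fixed $\omega$, $x_N$ and $q_c$, so that $\eta=O(N^{-1/2})$. For levels between $N/4$ and $2N$, Eq. (11) with $s=1$ and Eq. (10) give

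$$
A_m^\nu=O(e^{-\nu}),\qquad A_{m+1}^\nu-A_m^\nu=O(e^{-\nu}/N).
$$

For $1\le\nu\le E$, Eq. (15) then shows that $L_\nu^\dagger L_\nu$ equals $\nu|\bar A_\nu|^2b_\nu^\dagger b_\nu$ up to $O(\nu e^{-2\nu}E^2/N)$. For $\nu>E$ it vanishes.

The terms with negative index contain in addition

$$
[L_\nu,L_\nu^\dagger]=\sum_m\big(|A_m^\nu|^2-|A_{m-\nu}^\nu|^2\big)c_m^\dagger c_m.
$$

After subtracting the Fermi-sea value, at most $2\sqrt E$ terms remain. Each is $O(\nu e^{-2\nu}/N)$ for $\nu\le N/4$. For larger $\nu$ and large $N$, each is $O(e^{-\nu})$ by Eq. (11). Their sum over $\nu$ is $O(\sqrt E/N)$.

For $\nu=0$, Eq. (10) gives $A^0_{m+1}-A^0_m=-i\eta A_m^1/\sqrt{m+1}$. The first differences are therefore $O(N^{-1})$ and the second differences $O(N^{-2})$. Expanding about the Fermi level and using $\sum d^2\le E^2$, we obtain

$$
L_0=l_0+l_1\hat E+O(E^2/N^2),\qquad|l_0|\le N,\qquad l_1=O(1/N).
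$$

Hence $L_0^2=l_0^2+2l_0l_1\hat E+O(E^2/N)$. By Eq. (13), all the terms retained have the form given in Eq. (14), and $\|R\|=O(\kappa_*E^2/N)$.
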